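\documentclass[10pt]{article}
\usepackage[a4paper,text={16cm,23cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\J}{\mathbf J}
\newcommand{\Z}{\mathbf Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Id}{Id}

\title{Fluctuations of Inhomogeneous Markov Chains\\without Mixing Assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

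\begin{document}
\maketitle

\begin{quote}
\textbf{Abstract:} We give a necessary and sufficient condition for the partial sums along an arbitrary finite inhomogeneous Markov chain to converge to Brownian motion, in the sense of finite-dimensional distributions. It involves only the second and fourth moments of the increments, and requires no mixing, ellipticity or ergodicity. It holds on general state spaces if the mutual information at time lag $h$ is $o(\sqrt{\log(1/h)})$, and this order is sharp. We then consider freezing chains with any number of polynomial speeds, such as simulated annealing on any finite landscape with any logarithmic cooling constant. We determine the scaling and the limit law of every occupation time, and we characterize the Gaussian case.

\tableofcontents
\medskip

\textbf{Keywords:} Inhomogeneous Markov chain; Fourth moment theorem; Mutual information; Simulated annealing; Switching Ornstein--Uhlenbeck process

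\textbf{MSC 2020:} 60J10; 60F05; 60J25
\end{quote}

\section{Introduction}

Consider a Markov chain $(i_n)_{n\ge1}$ on $\{1,\dots,D\}$ whose transition matrix
\[P_n(i,j)=\P(i_{n+1}=j\,|\,i_n=i)\]
changes with time. Its empirical measure is described by the sums $S_n=\sum_{k=1}^nf(i_k)$. Exactly when are these sums asymptotically Gaussian, and what is their limit otherwise? The answers known to us are the following.
\begin{itemize}
\item After work of Markov, Bernstein, Sapogov and Linnik, Dobrushin \cite{Dob56} proved the central limit theorem for bounded, uniformly non-degenerate summands when $n^{1/3}\alpha_n\to\infty$. Here $1-\alpha_n$ is the largest contraction coefficient of $P_1,\dots,P_n$. See \cite{SV05,Pel12} for other proofs and extensions, and \cite{DS23,HPW26} for finer results under ellipticity. These conditions are far from necessary.
\item For arrays of \emph{homogeneous} finite chains, the possible limit laws of occupation times were studied in \cite{Dob53,Mes58}.
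\item For freezing chains with one leading speed, $P_n\approx\Id+p_nq$, Bouguet and Cloez \cite{BC18}, extending \cite{DS07,EV18}, found two limit processes. An Ornstein--Uhlenbeck process appears for regular speeds with $np_n\to\infty$, and an exponential zig-zag process appears when $p_n\sim a/n$.
\item Simulated annealing has several speeds at once. Its recurrent classes are described in \cite{NP95}. Laws of large numbers under slow cooling are proved in \cite{Gan90} and, with bounds on the rate, in \cite{BBF26}. These works do not give limit laws.
\end{itemize}

Our first result holds for every finite chain. Suppose that the summands are negligible with respect to $\sqrt{\Var S_n}$, and let $\kappa_4$ denote the fourth cumulant. If
\begin{equation}\label{eq:intro}
\max_{j\le k\le n}|\Cov(S_j,S_k-S_j)|=o(\Var S_n),\qquad \max_{j\le k\le n}\kappa_4(S_k-S_j)=o\big((\Var S_n)^2\big),
\end{equation}
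then the central limit theorem holds, uniformly over all time windows. Conversely, under uniform integrability, this form of the central limit theorem implies \eqref{eq:intro}. This is Theorem~\ref{thm:finite}. It rests on Theorem~\ref{thm:fourth}, which characterizes convergence to Brownian motion on general state spaces and needs no integrability. There, mixing is replaced by a bound on the amount of information that the chain can store, however long it stores it. Proposition~\ref{prop:sharp} shows that our bound is optimal.

Our second result, Theorem~\ref{thm:freezing}, gives the fluctuations of every finite chain whose transition probabilities can be expanded in real powers of $n$. Irreducibility, aperiodicity and reversibility are not assumed. Unless the fluctuations are at most logarithmic, they have order $n^H$ for an explicit $H>0$. They are then governed by the process with generator
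\begin{equation}\label{eq:generator}
\mathcal Lg(z,C)=(v_C-Hw_Cz)\,\partial_zg(z,C)+\frac{\sigma_C^2}2\,\partial_z^2g(z,C)+\sum_{C'\ne C}\Phi(C,C')\,[g(z,C')-g(z,C)],
\end{equation}
where $C$ ranges over certain clusters of states. The two processes of \cite{BC18} are the extreme cases of \eqref{eq:generator}. Clusters with $w_C=0$, in which the chain spends a vanishing fraction of its time, produce further limits, such as Gamma laws.

Criteria based on four moments are known for multilinear forms \cite{dJ90} and for Wiener chaos \cite{NP05}, by other methods. In our proof, the idea of conditioning a block on both of its endpoints is borrowed from Peligrad's work on stationary chains \cite{Pel20}. The main point is to show that the resulting random centering vanishes. We do so by a pigeonhole argument on mutual information across time scales, in the spirit of the entropy decrement argument of \cite{Tao16}. The principle that a small memory cannot track a long sum also appears, for streaming algorithms, in \cite{BGW20}. For freezing chains we use Poisson equations, as in \cite{BC18}. Switching diffusions are known to describe occupation times of chains with two time scales \cite{YZ13}.

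Section~\ref{sec:results} contains the statements. Section~\ref{sec:aux} studies the process generated by \eqref{eq:generator}. Section~\ref{sec:examples} treats the Metropolis dynamics and the optimality of the memory bound. The main theorems are proved in Section~\ref{sec:proofs}.

\section{Inhomogeneous Markov chains}\label{sec:results}

\subsection{Notation}

\begin{itemize}
\item The letter $c$ denotes positive constants which may change from one occurrence to the next, and $\Rightarrow$ denotes convergence in distribution.
\item We write $I(U;U')$ for mutual information and $I(U;U'\,|\,U'')$ for its conditional version.
\item For a transition matrix $P$ and a function $u$, we set $\Gamma_P(u)=P(u^2)-(Pu)^2$.
\item A \emph{Markov additive sequence} consists of variables $X_0,\dots,X_N$ with values in Polish spaces and real variables $\xi_1,\dots,\xi_N$, such that the law of $(X_k,\xi_k)$ given all earlier variables depends only on $X_{k-1}$. The basic example is $\xi_k=f_k(X_{k-1},X_k)$ for a Markov chain $X$. Given the states at some cut times, the sums of the $\xi_k$ between consecutive cuts are independent, and the law of each sum depends only on its two endpoints. These states and sums form a new Markov additive sequence.
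\item Let $\mathscr P$ be the set of sequences $u$, defined for large $n$, such that for every $a>0$, $u_n$ equals a finite linear combination of real powers of $n$ up to $O(n^{-a})$. We write $\deg u=d$ if $u_n/n^d$ has a finite nonzero limit, and $\deg u=-\infty$ if there is no such $d$. The ring $\mathscr P$ is stable under shifts, absolute values, and division by elements of finite degree. Moreover, $\deg(u_{n+1}-u_n)\le\deg u-1$, and $u_{n+1}-u_n$ is absolutely summable if $\deg u\le0$. The degree of a vector is the largest degree of its coordinates.
\end{itemize}

\subsection{Assumptions and main results: Gaussian limits}

For each $n$, let $(X^n_k,\xi^n_k)_{k\le N_n}$ be a Markov additive sequence, and let $S^n_{j,k}=\xi^n_{j+1}+\dots+\xi^n_k$. Given nondecreasing clocks $k_n:[0,1]\to\{0,\dots,N_n\}$ with $k_n(0)=0$, set
\[X^n(t)=X^n_{k_n(t)},\qquad Y^n_t=S^n_{0,k_n(t)}.\]

\begin{assumption}[Small memory]\label{ass:memory}
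As $h\to0$,
\[\iota(h):=\sup_{0\le t\le1-h}\ \limsup_{n\to\infty}I\big(X^n(t);X^n(t+h)\big)=o\big(\sqrt{\log(1/h)}\big).\]
\end{assumption}

This always holds for chains with at most $D$ states, since then $\iota\le\log D$. It also holds if the kernels have uniformly bounded densities with respect to some probability measures, and $k_n(s)<k_n(t)$ for large $n$ whenever $s<t$.

\begin{theorem}[Fourth moment theorem]\label{thm:fourth}
Under Assumption~\ref{ass:memory}, the following are equivalent.
\begin{enumerate}[a)]
\item The finite-dimensional distributions of $Y^n$ converge to those of a standard Brownian motion.
\item For all $s<t$, the sequence $Y^n_t-Y^n_s$ is tight, and each of its limit laws has second moment $t-s$ and fourth moment at most $3(t-s)^2$.
\item For all $s<t$ and $\theta\in\R$, $\E[\e^{\ii\theta(Y^n_t-Y^n_s)}\,|\,X^n(s)]\to\e^{-\theta^2(t-s)/2}$ in $L^1$.
\end{enumerate}
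In particular, they hold if $\E(Y^n_t-Y^n_s)^2\to t-s$ and $\limsup_n\E(Y^n_t-Y^n_s)^4\le3(t-s)^2$ for all $s<t$.
\end{theorem}

Statement c) is a conditional central limit theorem, of the kind studied for stationary sequences in \cite{DM02}.

\begin{proposition}[Optimality of the memory bound]\label{prop:sharp}
There is an array of finite chains with $\iota(h)=O(\sqrt{\log(1/h)})$ for which b) holds, while $Y^n_1$ is uniform on $\{-1,1\}$ for every $n$.
\end{proposition}

When the number of states is bounded, neither the clock nor the variances need to be prescribed.

\begin{theorem}[Criterion for finite chains]\label{thm:finite}
Assume that all the chains have at most $D$ states, that the $\xi^n_k$ are centered with $\max_k\Var\xi^n_k\to0$, and that $\Var S^n_{0,N_n}=1$. If
\begin{equation}\label{eq:moments}
\max_{j\le k}|\Cov(S^n_{0,j},S^n_{j,k})|\to0,\qquad\max_{j\le k}\big(\E(S^n_{j,k})^4-3(\Var S^n_{j,k})^2\big)\to0,
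\end{equation}
then, for every $\theta\in\R$,
\begin{equation}\label{eq:windows}
\max_{j\le k}\big|\E\exp(\ii\theta S^n_{j,k})-\exp(-\theta^2\Var(S^n_{j,k})/2)\big|\to0.
\end{equation}
Conversely, if the variables $(S^n_{j,k})^4$ are uniformly integrable, then \eqref{eq:windows} implies \eqref{eq:moments}.
\end{theorem}

\begin{remark}[Why all windows?]
The absorption time of an inhomogeneous two-state chain can have any law on the positive integers. So the total sum of a row can be Gaussian by accident, and it can have four Gaussian moments without being Gaussian. We do not know whether, for one fixed chain, asymptotic normality of $S_n$ along all integers $n$ forces asymptotic normality on all windows.
\end{remark}

\subsection{Assumptions and main results: freezing chains}\label{sec:freezing}

We return to a single chain $(i_n)$ on $\{1,\dots,D\}$ and to $S_n=\sum_{k\le n}f(i_k)$, for a real function $f$.

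\begin{assumption}[Polynomial speeds]\label{ass:speeds}
For all $i,j$, the sequence $P_n(i,j)$ belongs to $\mathscr P$.
\end{assumption}

An \emph{edge} is a pair $(i,j)$ with $i\ne j$ and $\deg P_n(i,j)>-\infty$. By a \emph{graph} we mean a strongly connected directed graph $G=(V,E)$ made of such edges, possibly reduced to one vertex. The \emph{$G$-chain} lives on $V$. It proposes moves according to $P_n$, and stays put when the proposal is not in $E$. For large $n$ its transition matrix $P^G_n$ is irreducible. By the Markov chain tree theorem, the coordinates of the invariant law $\pi^G_n$ of this matrix are elements of $\mathscr P$ of finite degree. Define the \emph{fluxes}
\[F^G_n(i,j)=\pi^G_n(i)P_n(i,j),\qquad i\in V,\quad j\in\{1,\dots,D\}\setminus\{i\}.\]
We call $G$ \emph{terminal} if $E$ is exactly the set of these pairs with $\deg F^G(i,j)\ge-1$.

Fix a terminal graph $G$. An edge $e\in E$ is \emph{fast} if $\deg F^G(e)>-1$. Otherwise it is \emph{critical}, and we set $\varphi(e)=\lim nF^G_n(e)$. The connected components of $V$ for the fast edges are the \emph{clusters}. Each cluster $C$, with its fast edges, is a graph (Lemma~\ref{lem:flux}). Set
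\[\ell_n(C)=n\,\pi^G_n(C),\qquad w_C=\lim_{n\to\infty}\pi^G_n(C),\qquad\Phi(C,C')=\sum_{e\in E\text{ from }C\text{ to }C'}\varphi(e)\quad(C\ne C'),\]
and choose a cluster $C_0$ with $w_{C_0}>0$.

On each cluster, fix a function $h_n:C\to\R$ and a number $m_n(C)$, all in $\mathscr P$, such that $h_n$ vanishes at a given vertex, $\deg h<1$, and
\begin{equation}\label{eq:poisson}
f+P^C_nh_{n+1}-h_n=m_n(C)+O(n^{-2}).
\end{equation}
Lemma~\ref{lem:corrector} constructs them by solving finitely many linear systems. The number $m_n(C)$ is the local mean of $f$, and $s_n^2(C)=\pi^C_n(\Gamma_{P^C_n}(h_{n+1}))$ is its local asymptotic variance. Finally, let
\[H=\max_C\,\max\Big\{\deg\big[\ell_n(C)(m_n(C)-m_n(C_0))\big],\ \tfrac12\deg\big[\ell_n(C)s_n^2(C)\big]\Big\}\]
and, if $H>0$,
\[v_C=\lim_{n\to\infty}\frac{\ell_n(C)(m_n(C)-m_n(C_0))}{n^H},\qquad\sigma_C^2=\lim_{n\to\infty}\frac{\ell_n(C)s_n^2(C)}{n^{2H}}.\]

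\begin{theorem}[Fluctuations of freezing chains]\label{thm:freezing}
Under Assumption~\ref{ass:speeds}, the vertices and edges that $(i_n)$ uses infinitely often form almost surely a terminal graph $G_\infty$. Condition on an event $\{G_\infty=G\}$ of positive probability.
\begin{enumerate}[i)]
\item If $H>0$, then $n^{-H}\big(S_n-\sum_{k\le n}m_k(C_0)\big)$ converges in distribution to
\begin{equation}\label{eq:limit}
Z_\infty=\int_0^\infty\exp\Big(-H\int_0^sw_{\J^*_u}\,du\Big)\big(v_{\J^*_s}\,ds+\sigma_{\J^*_s}\,dB_s\big).
\end{equation}
Here $\J^*$ is the continuous-time chain with initial law $w$ which jumps from $C$ to $C'$ at rate $\Phi(C',C)$, and $B$ is an independent Brownian motion. The variable $Z_\infty$ is not constant. It is Gaussian if and only if $v=0$ and $\sigma^2$ is proportional to $w$.
\item If $H\le0$, there is a deterministic sequence $(a_n)$ such that either $S_n-a_n$ is almost surely bounded, or $(S_n-a_n)/\sqrt{\log n}$ converges to a non-degenerate Gaussian law.
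\end{enumerate}
\end{theorem}

The assertion on $G_\infty$ is a version of the decomposition into recurrent classes of \cite{NP95}. We include its short proof in our setting.

\begin{remark}[Comparison with \cite{BC18}]
Let $P_n=\Id+an^{-\theta}q$ for an irreducible generator $q$, and let $f$ be non-constant. If $0<\theta<1$, there is one cluster, $H=(1+\theta)/2$, and \eqref{eq:generator} generates an Ornstein--Uhlenbeck process. If $\theta=1$, every state is a cluster, $H=1$ and $\sigma=0$. After the time change of Section~\ref{sec:aux}, we obtain an affine image of the exponential zig-zag process. Note that \cite{BC18} also allows the single speed to be non-polynomial.
\end{remark}

\section{The auxiliary Markov process}\label{sec:aux}

The flux entering a cluster equals the flux leaving it. Hence the rates $\Phi$, which are irreducible, preserve the counting measure on clusters. Let $\J$ be the chain with these rates and let $H>0$. Set
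\[A_s=\int_0^sw_{\J_u}\,du,\qquad\varsigma(t)=\inf\{s:A_s>t\},\qquad\Z_s=\int_0^s\e^{-H(A_s-A_u)}\big(v_{\J_u}\,du+\sigma_{\J_u}\,dB_u\big).\]
The pair $(\Z,\J)$ has generator \eqref{eq:generator}. See \cite{BGM10} for the long-time behavior of such switching diffusions. The clock $A$ will play the role of $\log n$. Define $A^*$ and $\varsigma^*$ in the same way from $\J^*$. Since $A^*_s/s$ has a positive limit, the integral \eqref{eq:limit} converges almost surely.

\begin{proposition}[Ergodicity]\label{prop:ergodic}
For any initial law, $\J_{\varsigma(t)}\Rightarrow w$ as $t\to\infty$. If $\J_0$ has law $w$, then $\Z_{\varsigma(t)}\Rightarrow Z_\infty$.
\end{proposition}

\begin{proof}
The process $\J_{\varsigma(t)}$ is an irreducible continuous-time chain on $\{C:w_C>0\}$. By the ergodic theorem for $\J$, its long-run occupation frequencies are the $w_C$. This gives the first claim.

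Let $Z^*_s$ be the integral \eqref{eq:limit} stopped at time $s$. Under the counting measure, reversing time on $[0,s]$ turns $\J$ into $\J^*$ and $\Z_s$ into $Z^*_s$. So, with both chains started from $w$,
\[\E\big[\psi(A_s)g(\Z_s)w_{\J_s}\big]=\E\big[\psi(A^*_s)g(Z^*_s)w_{\J^*_s}\big]\]
for $g$ bounded and continuous and $\psi$ continuous with compact support. Integrate in $s$, and substitute $t=A_s$ on the left and $t=A^*_s$ on the right. This gives $\E g(\Z_{\varsigma(t)})=\E g(Z^*_{\varsigma^*(t)})$ for almost every $t$, hence for every $t$ by right-continuity. Now let $t\to\infty$.
\end{proof}

\begin{proposition}[Gaussian limits]\label{prop:gauss}
The variable $Z_\infty$ is Gaussian or constant if and only if $v=0$ and $\sigma^2=\rho w$ for some $\rho\ge0$. Its law is then $\mathscr N(0,\rho/(2H))$.
\end{proposition}

\begin{proof}
If $v=0$ and $\sigma^2=\rho w$, then given $\J^*$ the variable $Z_\infty$ is centered Gaussian with variance $\rho\int\e^{-2HA^*}dA^*=\rho/(2H)$.

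Conversely, let $Z_\infty$ be Gaussian or constant. Suppose first that $w_C=0$ and $(v_C,\sigma_C)\ne(0,0)$ for some $C$. Let $T$ be the length of the first sojourn in $C$, and condition on the jump chain and on all other holding times. During this sojourn $\e^{-HA^*}$ is equal to a constant $y>0$. The conditional expectation of $\e^{\lambda Z_\infty}$ therefore contains the factor $\E\exp\big(T(\lambda yv_C+\lambda^2y^2\sigma_C^2/2)\big)$. As $T$ is exponential, this factor is infinite with positive probability for a suitable $\lambda$, which is impossible. Hence $v$ and $\sigma$ vanish wherever $w$ does.

On $\{w>0\}$, put $v'=v/w$ and $\rho'=\sigma^2/w$. Let $\rho=\max\rho'$, and let $C_1$ maximize $v'$ among the clusters where $\rho'=\rho$. Set $\psi(C,x)=x(v'_C-v'_{C_1})-x^2(\rho-\rho'_C)/2$. Conditioning on $\J^*$ and changing time, we get for $\lambda>0$
\[R(\lambda):=\exp\Big(-\frac{\lambda v'_{C_1}}H-\frac{\lambda^2\rho}{4H}\Big)\,\E\e^{\lambda Z_\infty}=\E\exp\int_0^\infty\psi\big(\J^*_{\varsigma^*(t)},\lambda\e^{-Ht}\big)\,dt.\]
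Since $\psi(C,x)\le cx\one_{x\le c}$ for $x\ge0$, the integral is bounded above uniformly in $\lambda$. The paths that stay in $C_1$ up to time $H^{-1}\log\lambda$ show that $\log R(\lambda)\ge-c\log\lambda$ for $\lambda\ge2$. But $\log R$ is a polynomial vanishing at $0$, so $R\equiv1$.

If $\psi(C,\cdot)\not\equiv0$ for some $C$, then $\psi(C,x)\to-\infty$ as $x\to\infty$. The chain spends a positive time in $C$, so $R(\lambda)\to0$ by dominated convergence, a contradiction. Thus $\rho'$ and $v'$ are constant, and $v'=v'_{C_0}=0$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Simulated annealing}

Let $q$ be a symmetric stochastic matrix, $U$ an energy function and $\gamma>0$. The Metropolis dynamics at inverse temperature $\gamma\log n$ is given by $P_n(i,j)=q(i,j)\,n^{-\gamma(U(j)-U(i))_+}$ for $i\ne j$.

\begin{corollary}[Central limit theorem for simulated annealing]
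The vertex set $V$ of a terminal graph is a connected component, for $q$, of $\{U\le\min_VU+1/\gamma\}$. If $1/\gamma$ is not a difference of two values of $U$, then given $G_\infty$, every sum $S_n$ is either asymptotically Gaussian or bounded after centering.
\end{corollary}

\begin{proof}
Let $G$ be terminal and $g_n(i)=n^{\gamma U(i)}\pi^G_n(i)$. For $(j,i)\in E$ we have $F^G(i,j)=F^G(j,i)g(i)/g(j)$. Let $R\subset V$ be the set where $\deg g$ is maximal. If an edge $(j,i)\in E$ enters $R$, then $(i,j)$ has a flux of strictly larger degree, so it belongs to $E$. The fluxes into and out of $R$ are equal, so this forces $R=V$. Therefore
\[\deg F^G(i,j)=-\gamma\big(\max(U(i),U(j))-\min\nolimits_VU\big)\quad\text{whenever }i\in V,\ j\ne i,\ q(i,j)>0.\]
This identifies $V$. Under the assumption on $\gamma$ no edge is critical, so there is a single cluster, and Theorem~\ref{thm:freezing} concludes.
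\end{proof}

For the finitely many remaining values of $\gamma$, the limit may be non-Gaussian even when the algorithm succeeds. Take the path $1,2,3$ with $q=1/2$ on its edges, $\gamma=1$ and $U=(0,1,1-\theta)$, where $0<\theta<1$. All edges are critical, with $\varphi=1/2$, and $w=(1,0,0)$. For $f=\one_{\{3\}}$ we get $H=\theta$, $v=(0,0,1)$ and $\sigma=0$. In the clock $A^*$, the excursions of $\J^*$ from $1$ that reach $3$ occur at rate $1/4$. The time that each one spends at $3$ is exponential with mean $4$. Hence
\[\E\e^{-\lambda Z_\infty}=\exp\Big(-\frac14\int_0^\infty\frac{4\lambda\e^{-\theta t}}{1+4\lambda\e^{-\theta t}}\,dt\Big)=(1+4\lambda)^{-1/(4\theta)}.\]
The time spent in the local minimum, divided by $n^\theta$, thus converges to a Gamma law.

\subsection{A chain with critical memory}

We expand Brownian motion in the Haar basis and replace the Gaussian coefficients by signs. These signs will be almost four-wise independent, and the first $j^2$ generations will need only $O(j)$ bits of memory.

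\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
\emph{Construction.} Fix a large integer $a$. A dyadic interval $J=[r2^{-g},(r+1)2^{-g})\subset[0,1)$ has \emph{level} $j$ if $j^2\le g<(j+1)^2$. Its \emph{block} is then the dyadic interval of length $2^{-j^2}$ containing it, and its \emph{type} is $(g,\,r\bmod2^{2j+a})$. The left endpoints of two distinct intervals of the same type are at least $2^{a-j^2}$ apart. Their blocks are therefore at distance at least $2^{a-1-j^2}$.

There are at most $2^{(a+4)(j+1)}$ types of level at most $j$. Let $b=3(a+4)+1$. Going through the types by increasing level, give each type $\tau$ of level $j$ a vector $u_\tau\in\mathbb F_2^{b(j+1)}$ which is not a sum of at most three earlier vectors, padded with zeros. This is possible by counting. No nonempty sum over at most four distinct types then vanishes.

Give each block $\mathsf B$ a uniform label $(\eta_{\mathsf B},\omega_{\mathsf B})\in\{\pm1\}\times\mathbb F_2^b$, and let $\epsilon_\emptyset$ be a uniform sign, all independent. For $\mathsf B$ of level $j$, let $\Omega_{\mathsf B}$ be the concatenation of the vectors $\omega$ of the blocks of levels $0,\dots,j$ containing $\mathsf B$. If $J$ has block $\mathsf B$ and type $\tau$, set $\epsilon_J=\eta_{\mathsf B}(-1)^{u_\tau\cdot\Omega_{\mathsf B}}$. With $\chi_J$ the orthonormal Haar functions, define
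\[Y_t=\epsilon_\emptyset t+\sum_J\epsilon_J\int_0^t\chi_J.\]
The series converges uniformly, and $Y_1=\epsilon_\emptyset$.

For the $n$-th row, keep the levels $j<n$ and take $k_n(t)=\lfloor2^{n^2}t\rfloor$. The state at time $t<1$ consists of $\epsilon_\emptyset$ and the labels of the blocks containing $t$, and the last state is constant. Each step replaces some labels by fresh ones, so the states form a Markov chain. Each increment of the truncated series is a function of the current state. The states at times $t$ and $t+h$ share only $\epsilon_\emptyset$ and labels of levels $j$ with $2^{-j^2}>h$. Hence $\iota(h)=O(\sqrt{\log(1/h)})$.

\emph{Moments.} A product of signs $\epsilon$ is a character of the group of labels, so it has mean zero unless it is identically $1$. Suppose that a product of two or four distinct signs is identically $1$. Then $\epsilon_\emptyset$ does not occur, and each block occurs an even number of times. Choosing $\omega_{\mathsf B}$ to depend only on the level of $\mathsf B$, we see that $\sum u_\tau=0$. So each type also occurs an even number of times. This is impossible for two signs. Four such signs must come from two blocks of a common level $j$, at distance at least $2^{a-1-j^2}$.

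Let $h=t-s>0$ and write $Y_t-Y_s=\sum y_J\epsilon_J$, including $J=\emptyset$. By Parseval's identity, $\E(Y_t-Y_s)^2=\sum y_J^2=h$. For an interval $J$, the coefficient $y_J$ vanishes unless $J$ contains $s$ or $t$, and $|y_J|\le\min(|J|^{1/2},h|J|^{-1/2})$. Thus $\sum|y_J|\le c\sqrt h$, and H\"older's inequality gives $\sum y_J^4\ge h^2/c^2$. The sum of the $|y_J|$ over level $j$ is at most $7\cdot2^{-j^2/2}$. Therefore
\[\E(Y_t-Y_s)^4\le3h^2-2\sum_Jy_J^4+7^4\sum_{j:\,2^{a-1-j^2}\le h}4^{-j^2}\le\big(3-2c^{-2}+8\cdot7^4\,4^{-a}\big)h^2.\]
Here $c$ does not depend on $a$, so b) holds when $a$ is large.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{The information method for Gaussian limits}

\begin{lemma}[Information and conditional means]\label{lem:info}
For $Z\in L^4$ and any variables $U,U'$,
\[\big\|\E[Z|U,U']-\E[Z|U']\big\|_2^2\le4\|Z\|_4^2\,I(Z;U\,|\,U')^{1/2}.\]
\end{lemma}

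\begin{proof}
Let $g(U,U')=\E[Z|U,U']-\E[Z|U']$. Let $\mu$ be the law of $(Z,U,U')$. Let $\mu'$ be the law with the same marginals for $(Z,U')$ and $(U,U')$, under which $Z$ and $U$ are independent given $U'$. Then $\mu(gZ)=\|g\|_2^2$ and $\mu'(gZ)=0$. Both $\mu(g^2Z^2)$ and $\mu'(g^2Z^2)$ are at most $4\|Z\|_4^4$. By the Cauchy--Schwarz inequality,
\[\|g\|_2^4\le\int g^2Z^2\big(\sqrt{d\mu}+\sqrt{d\mu'}\big)^2\int\big(\sqrt{d\mu}-\sqrt{d\mu'}\big)^2.\]
The first factor is at most $16\|Z\|_4^4$. The second is at most the relative entropy of $\mu$ with respect to $\mu'$, which is $I(Z;U\,|\,U')$.
\end{proof}

The next proposition is the quantitative form of Theorem~\ref{thm:fourth}. Consider a Markov additive sequence with $2^K$ steps. Index its states $X_t$ and its partial sums $Y_t$ by the grid $2^{-K}\{0,\dots,2^K\}$. For $J=[s,t]$, set
\[Y_J=Y_t-Y_s,\qquad a_J=\E[Y_J\,|\,X_s,X_t].\]
Let $\mathscr D_k$ be the family of the $2^k$ closed dyadic intervals of length $2^{-k}$.

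\begin{proposition}[Quantitative fourth moment theorem]\label{prop:main}
Assume that $I(X_t;X_{t+2^{-K}})\le\mathcal I$ for all $t$, where $\mathcal I\ge1$, and that every interval $J$ of the grid satisfies
\begin{equation}\label{eq:hyp}
\big|\E Y_J^2-|J|\big|\le4^{-K},\qquad\E Y_J^4\le3|J|^2+4^{-K}.
\end{equation}
Let $x=\mathcal I/\sqrt K$. Then, with an absolute constant $c$,
\begin{equation}\label{eq:char}
\E\Big|\E[\e^{\ii\theta Y_1}\,|\,X_0]-\e^{-\theta^2/2}\Big|\le c(1+|\theta|)^3x^{1/6},
\end{equation}
and for some $k\le K$,
\begin{equation}\label{eq:fresh}
\sum_{J\in\mathscr D_k}\|Y_J-a_J\|_2^2\ge1-cx^{1/3}.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $x$ is small, so that $K$ is large. Note that $\E Y_J^2\le2|J|$ and $\E Y_J^4\le4|J|^2$.

\emph{Step 1: choice of the scales.} Let $\mathcal I_k$ be the average of $I(X_s;X_t)$ over $[s,t]\in\mathscr D_k$. By the data processing inequality, $0\le\mathcal I_0\le\dots\le\mathcal I_K\le\mathcal I$. Let $m=\lfloor\sqrt K\rfloor$. The range $[K/2,K]$ contains at least $\sqrt K/5$ non-overlapping integer intervals of length $2m$. One of them, say $[p,p+2m]$, satisfies
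\[\mathcal I_{p+2m}-\mathcal I_p\le5x.\]
Let $k=p+m$, and choose the integer $r$ with $x^{-1/3}\le2^r<2x^{-1/3}$. Then $2\le r\le m$.

\emph{Step 2: the endpoints of a block say little more than a distant state.} Let $J=[t_0,t_3]\in\mathscr D_k$ lie in $W=[u,u']\in\mathscr D_p$, and set $b_J=\E[Y_J|X_u]$. Let $[t_0,t_1]$ and $[t_2,t_3]$ be the first and last intervals of $\mathscr D_{k+r}$ in $J$, and let $Z=Y_{t_2}-Y_{t_1}$. The chain rule and the Markov property at $t_1$ and $t_2$ give
\begin{align*}
I\big(Z;(X_{t_0},X_{t_3})\,|\,X_u\big)&=I(Z;X_{t_0}\,|\,X_u)+I(Z;X_{t_3}\,|\,X_u,X_{t_0})\\
&\le I(X_{t_0};X_{t_1}\,|\,X_u)+I(X_{t_2};X_{t_3}\,|\,X_u)=:\kappa_J.
\end{align*}
For every $[s,t]\in\mathscr D_{k+r}$ contained in $W$,
\[0\le I(X_s;X_t\,|\,X_u)=I(X_s;X_t)-I(X_u;X_t)\le I(X_s;X_t)-I(X_u;X_{u'}).\]
Summing over $\mathscr D_{k+r}$ yields
\[\sum_{J\in\mathscr D_k}|J|\kappa_J\le2^r(\mathcal I_{k+r}-\mathcal I_p)\le10x^{2/3}.\]
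We have $a_J=\E[Y_J\,|\,X_u,X_{t_0},X_{t_3}]$ and $\|Y_J-Z\|_2^2\le8\cdot2^{-r}|J|$. Lemma~\ref{lem:info} therefore gives $\|a_J-b_J\|_2^2\le c|J|(2^{-r}+\sqrt{\kappa_J})$. By Jensen's inequality,
\begin{equation}\label{eq:step2}
\sum_{J\in\mathscr D_k}\|a_J-b_J\|_2^2\le cx^{1/3}.
\end{equation}

\emph{Step 3: one state cannot predict many orthogonal increments.} Fix $W=[u,u']\in\mathscr D_p$. Let $\delta_1,\dots,\delta_{2^m}$ be the successive normalized increments $Y_J/\sqrt{|J|}$, for $J\in\mathscr D_k$ inside $W$. By polarization, \eqref{eq:hyp} gives $|\E Y_JY_{J'}|\le2\cdot4^{-K}$ for $J\ne J'$. As $k+m\le K$, the matrix $(\E\delta_j\delta_{j'})$ has norm at most $2$.

The vector $\delta=(\delta_2,\dots,\delta_{2^m})$ satisfies $I(X_u;\delta)\le I(X_u;X_{u+2^{-k}})\le\mathcal I$. Let $\nu$ be its law, and let $\rho(y,z)$ be the density of $(X_u,\delta)$ with respect to the product of its marginals. Since $-\rho\log\rho\le1$, we have $\E\log^+\rho(X_u,\delta)\le\mathcal I+1$. With $R=2^{m/2}$, the event $\Lambda=\{\rho(X_u,\delta)>R\}$ thus has probability at most $2\mathcal I/\log R\le cx$. Consequently, for $j\ge2$,
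\[\big\|\E[\delta_j\one_\Lambda\,|\,X_u]\big\|_2^2\le\|\delta_j\|_4^2\,\P(\Lambda)^{1/2}\le cx^{1/2}.\]
On the complement of $\Lambda$, Bessel's inequality in $L^2(\nu)$ gives, for almost every $y$,
\[\sum_{j\ge2}\E[\delta_j\one_{\Lambda^c}\,|\,X_u=y]^2=\sum_{j\ge2}\Big(\int z_j\,\rho\one_{\rho\le R}\,d\nu\Big)^2\le2\int\rho^2\one_{\rho\le R}\,d\nu\le2R.\]
The average over $j$ of $\|\E[\delta_j|X_u]\|_2^2$ is therefore at most $c(2^{-m/2}+x^{1/2})\le cx^{1/2}$. Summing over $W$ gives $\sum_J\|b_J\|_2^2\le cx^{1/2}$. With \eqref{eq:step2}, we obtain $\sum_J\|a_J\|_2^2\le cx^{1/3}$. Since $\|Y_J-a_J\|_2^2=\E Y_J^2-\|a_J\|_2^2$, this proves \eqref{eq:fresh}.

\emph{Step 4: the conditional variance is almost constant.} Let $\mathcal G$ be generated by the states at the endpoints of the intervals of $\mathscr D_k$. Given $\mathcal G$, the variables $M_J=Y_J-a_J$ are independent and centered. Set
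\[Q_J=\E[M_J^2|\mathcal G],\qquad Q=\sum_JQ_J,\qquad\bar Y=\E[Y_1|\mathcal G]=\sum_Ja_J.\]
By \eqref{eq:fresh}, $\E Q\ge1-cx^{1/3}$ and $\E\bar Y^2=\E Y_1^2-\E Q\le cx^{1/3}$. Expanding $Y_1^4=(\bar Y+\sum M_J)^4$ and dropping nonnegative terms gives
\[\E[Y_1^4|\mathcal G]\ge3Q^2-3\sum_JQ_J^2+4\bar Y\sum_J\E[M_J^3|\mathcal G].\]
We have $\|M_J\|_4\le c2^{-k/2}$ and $\|\bar Y\|_4\le c$. So the last two terms are $O(2^{-k/2})$ in $L^1$, and $2^{-k/2}\le2^{-K/4}\le cx$. Now \eqref{eq:hyp} gives $\E Q^2\le1+cx$, whence $\E(Q-1)^2\le cx^{1/3}$.

Finally, Lindeberg's replacement bound for independent variables gives
\[\Big|\E\big[\e^{\ii\theta(Y_1-\bar Y)}\,\big|\,\mathcal G\big]-\e^{-\theta^2Q/2}\Big|\le c|\theta|^3\sum_J\E\big[|M_J|^3\,\big|\,\mathcal G\big].\]
The right-hand side has mean at most $c|\theta|^3x$. Together with the bounds on $\bar Y$ and $Q-1$, this proves \eqref{eq:char}, because $X_0$ is $\mathcal G$-measurable.
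\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fourth}]
The Markov property shows that c) implies a), and a) clearly implies b). The moment conditions at the end of the statement imply b), by uniform integrability and Fatou's lemma.

Assume b). By rescaling, it suffices to prove c) for $s=0$ and $t=1$. Fix a large $K$, and let $\zeta^n$ be the vector of the $2^K$ increments of $Y^n$ over $\mathscr D_K$. Every subsequence has a further subsequence along which $\zeta^n\Rightarrow\zeta$. The sum of the coordinates of $\zeta$ over a grid interval $J$ has second moment $|J|$ and fourth moment at most $3|J|^2$.

Let $T$ be the projection of $\R$ onto $[-R,R]$. Choose $R$ so large that $\P(\max_j|\zeta_j|\ge R)<2^{-K}$, and that the sums of the $T(\zeta_j)$ satisfy \eqref{eq:hyp} with strict inequalities. For large $n$ in the subsequence, Proposition~\ref{prop:main} applies to the Markov additive sequence $(X^n(j2^{-K}),T(\zeta^n_j))_j$, with $\mathcal I=\iota(2^{-K})+1$. Hence
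\[\limsup_{n\to\infty}\E\Big|\E[\e^{\ii\theta Y^n_1}\,|\,X^n(0)]-\e^{-\theta^2/2}\Big|\le c(1+|\theta|)^3\Big(\frac{\iota(2^{-K})+1}{\sqrt K}\Big)^{1/6}+2^{1-K}.\]
By Assumption~\ref{ass:memory}, the right-hand side tends to $0$ as $K\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Assume \eqref{eq:moments}. Then $\Var S^n_{j,k}=\Var S^n_{0,k}-\Var S^n_{0,j}+o(1)$ uniformly, and all these variances are at most $1+o(1)$. It suffices to prove \eqref{eq:windows} along a subsequence of windows whose variances converge. If the limit is $0$, there is nothing to prove. Otherwise, restrict each row to its window and normalize the total variance to $1$. For $t<1$, let $k_n(t)$ be the first index at which the variance of the partial sum reaches $t$, and let $k_n(1)$ be the last index. The summands are negligible, so $\E(Y^n_t-Y^n_s)^2\to t-s$. Theorem~\ref{thm:fourth} then applies.

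Conversely, assume \eqref{eq:windows} and uniform integrability. The second half of \eqref{eq:moments} follows at once. For the first half, fix a free ultrafilter on the integers. Let $\mathbb T$ be the set of sequences $t=(t_n)$ with $0\le t_n\le N_n$, identified and ordered along the ultrafilter. The limits of the finite-dimensional laws of $(X^n_{t_n},S^n_{0,t_n})$ define a process $(X_t,Y_t)_{t\in\mathbb T}$. It is Markov additive, because conditional independence given a variable in $\{1,\dots,D\}$ passes to weak limits. Each increment $Y_J$ is centered Gaussian, with a variance $\beta(J)$ which is the limit of the corresponding variances. As the ultrafilter is arbitrary, it is enough to show that $\beta$ is additive.

If $J$ and $J'$ are adjacent at $t$, conditional independence given $X_t$ yields
\[\E\e^{\lambda Y_{J\cup J'}}\le c\,\E\e^{\lambda Y_J}\,\E\e^{\lambda Y_{J'}},\]
where $1/c$ is the smallest positive value of $\P(X_t=i)$. Letting $\lambda\to\infty$ shows that $\beta$ is subadditive.

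Next, $a_J$ takes at most $D^2$ values while $Y_J$ is Gaussian. So $\|Y_J-a_J\|_2^2\ge c_D\beta(J)$, for some $c_D>0$ depending only on $D$. For every finite partition of an interval $W$ into intervals $J$, we deduce
\begin{equation}\label{eq:partition}
c_D\sum_J\beta(J)\le\sum_J\|Y_J-a_J\|_2^2\le\beta(W).
\end{equation}
Indeed, the middle term is the mean conditional variance of $Y_W$ given the states at the cuts. Let $\bar\beta(W)$ be the supremum of $\sum_J\beta(J)$ over such partitions. Then $\bar\beta$ is additive and $\beta\le\bar\beta\le\beta/c_D$. The defect $\bar\beta-\beta$ is nonnegative and superadditive, so it increases with the interval.

Given $\delta>0$, cut each row into successive windows, ending a window as soon as its variance reaches $\delta$. Each window has variance at most $\delta+o(1)$. By \eqref{eq:partition}, their number is bounded along the ultrafilter. So $\mathbb T$ has a finite partition with $\bar\beta\le\delta/c_D$ on each piece. It follows that $t\mapsto\bar\beta([0,t])$ has dense range in $[0,\bar\beta(\mathbb T)]$.

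Now fix $K$, and then a small $\varepsilon>0$. Choose a partition of $\mathbb T$ whose defects add up to at most $\varepsilon^2\bar\beta(\mathbb T)$. Call a piece $W$ good if $\bar\beta(W)>0$ and its defect is at most $\varepsilon\bar\beta(W)$. The good pieces carry a fraction at least $1-\varepsilon$ of $\bar\beta(\mathbb T)$. In a good piece, choose $2^K+1$ cut points, including its ends, whose relative positions for $\bar\beta$ are within $\varepsilon$ of the multiples of $2^{-K}$. After division by $\sqrt{\bar\beta(W)}$, the increments on this grid are Gaussian with variances within $3\varepsilon$ of the lengths. So \eqref{eq:hyp} holds if $\varepsilon$ is small enough. Apply \eqref{eq:fresh} in each good piece, with $x=(1+\log D)/\sqrt K$, and then \eqref{eq:partition}:
\[\beta(\mathbb T)\ge(1-cx^{1/3})(1-\varepsilon)\bar\beta(\mathbb T).\]
Letting $\varepsilon\to0$ and $K\to\infty$ shows that the defect of $\mathbb T$ vanishes. Hence $\beta=\bar\beta$ on every interval, and $\beta$ is additive.
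\end{proof}

\subsection{Poisson equations and averaging for freezing chains}

In this section Assumption~\ref{ass:speeds} is in force. Every $G$-chain is started at a large time from an arbitrary vertex, and is again denoted by $(i_k)$. We often omit the index $n$.

For a graph $G$, let $\tau^i_n(j)$ be the mean hitting time of $i$ from $j$ for the homogeneous chain with matrix $P^G_n$. It belongs to $\mathscr P$ by Cramer's rule. Kac's formula gives
\begin{equation}\label{eq:kac}
(P^G-\Id)\tau^i=\frac{\one_{\{i\}}}{\pi^G(i)}-1.
\end{equation}
Evaluating at $i$, we get $\tau^i(j)\le1/F^G(i,j)$ for $(i,j)\in E$. By the triangle inequality along a path from $i$ to $j$,
\begin{equation}\label{eq:hitting}
\max_{i,j\in V}\tau^i(j)\le\sum_{e\in E}\frac1{F^G(e)}.
\end{equation}
For a function $r$ on $V$, set $\mathcal Rr=-\sum_i\pi^G(i)r(i)\tau^i$. By \eqref{eq:kac},
\begin{equation}\label{eq:resolvent}
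r+(P^G-\Id)\mathcal Rr=\pi^G(r).
\end{equation}

\begin{lemma}[Removing slow edges]\label{lem:flux}
In a graph $G$, keep only the edges with $\deg F^G\ge-1$, or only those with $\deg F^G>-1$. Each resulting connected component $G'=(V',E')$ is strongly connected, and $\pi^G(i)\sim\pi^G(V')\pi^{G'}(i)$ for $i\in V'$.
\end{lemma}

\begin{proof}
The flux of a removed edge is negligible with respect to the flux of any kept edge. Let $(i,j)$ be kept, and consider the set of vertices reachable from $j$ by kept edges. No kept edge leaves this set. By the balance of fluxes, no kept edge enters it, so it contains $i$. This proves strong connectivity.

Let $g=\pi^G/\pi^{G'}$ on $V'$. Choose $i_0$ such that $\lim g(i)/g(i_0)\le1$ for all $i$, and let $R$ be the set where this limit is $1$. Suppose that $R\ne V'$, and let $F$ be the common value of the $G'$-fluxes into and out of $R$. Divided by $g(i_0)F$, the $G$-flux out of $R$ tends to $1$, while the $G$-flux into $R$ has upper limit less than $1$. This contradiction shows that $R=V'$, which is the second claim.
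\end{proof}

Call a graph \emph{active} if all its edges satisfy $\deg F^G\ge-1$.

\begin{lemma}[Averaging on the logarithmic scale]\label{lem:log}
Consider the $G$-chain of an active graph, and write $P=P^G$, $\pi=\pi^G$. Let $r_n:V\to\R$ have coordinates in $\mathscr P$.
\begin{enumerate}[a)]
\item If $\deg\pi(|r|)\le-1$, then $g=\mathcal Rr$ is bounded, $\deg\pi(\Gamma_P(g))\le-1$, and
\[\sum_{k=m}^{n}r_k(i_k)=\sum_{k=m}^{n}\pi_k(r_k)+\sum_{k=m}^{n}\big(g_k(i_{k+1})-P_kg_k(i_k)\big)+O(1),\]
with a deterministic error bound, uniform in $m$ and $n$. Moreover, $(\log n)^{-1}\sum_{k\le n}r_k(i_k)$ converges in $L^2$ to $\lim n\pi_n(r_n)$.
\item If $\deg\pi(|r|)\le d$, then $\E\sum_{k=n}^{2n}|r_k(i_k)|\le cn^{d+1}$, whatever the law of $i_n$.
\item Let $e=(i,j)$ with $i\in V$ and $j\ne i$. If $\deg F^G(e)\ge-1$, then $e$ is almost surely proposed infinitely often. Otherwise, the probability that the $G$-chain started at time $m$ ever proposes $e$ tends to $0$ as $m\to\infty$.
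\end{enumerate}
\end{lemma}

\begin{proof}
a) By \eqref{eq:hitting}, $\deg\tau^i\le1$, so $\deg g\le0$ and $g_{k+1}-g_k$ is summable. The decomposition then follows from \eqref{eq:resolvent}. By invariance of $\pi$,
\[\pi(\Gamma_P(g))=\pi\big(g^2-(Pg)^2\big)\le2\|g\|_\infty\,\pi(|g-Pg|)\le4\|g\|_\infty\,\pi(|r|).\]
Taking expectations in the decomposition for $r_k=\one_{\{i\}}/(k\pi_k(i))$ gives $\sum_{k=n}^{2n}\P(i_k=i)\le cn\pi_n(i)$. This proves b). Applying b) to $\Gamma_P(g)$ shows that the martingale in a) has variance $O(\log n)$, which completes a).

c) If $\deg F^G(e)\ge-1$, then $P_k(e)\ge c/(k\pi_k(i))$, where $P_k(e)$ is here the original transition probability. So $\sum_kP_k(e)\one_{\{i_k=i\}}=\infty$ almost surely by a), and the conditional Borel--Cantelli lemma applies. Otherwise, b) shows that the expected number of proposals after time $m$ tends to $0$.
\end{proof}

\begin{lemma}[Reduction to a terminal graph]\label{lem:terminal}
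Almost surely, $G_\infty$ is terminal. If $\P(G_\infty=G)>0$, the law of $(i_k)_{k\ge m}$ given $G_\infty=G$ is within total variation distance $o(1)$, as $m\to\infty$, of a mixture of laws of $G$-chains started at time $m$.
\end{lemma}

\begin{proof}
By the Borel--Cantelli lemma, $G_\infty$ is almost surely a graph in our sense. Let $\P(G_\infty=G)>0$. For some starting point, with positive probability, the $G$-chain never rejects a proposal and uses all of $G$ infinitely often.

Keep the edges of $G$ with $\deg F^G\ge-1$, and let $G'=(V',E')$ be a component with $\deg\pi^G(V')=0$. By Lemma~\ref{lem:flux}, $G'$ is active, and the edges of $E\setminus E'$ starting in $V'$ have $\deg F^{G'}<-1$. By Lemma~\ref{lem:log}c), a $G$-chain which is in $V'$ at a late time has probability at least $1/2$ of using only $E'$ afterwards. L\'evy's zero-one law shows that, almost surely, if it visits $V'$ infinitely often then it eventually uses only $E'$. Hence $G=G'$ is active. By Lemma~\ref{lem:log}c) again, a pair outside $E$ with $\deg F^G\ge-1$ would almost surely be proposed and rejected. So $G$ is terminal.

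Started at time $m$ in $V$, the original chain and the $G$-chain coincide forever with probability $1-o(1)$, and the latter uses all of $G$ infinitely often. Therefore the symmetric difference of $\{i_m\in V\}$ and $\{G_\infty=G\}$ has probability $o(1)$. The last claim follows.
\end{proof}

From now on $G$ is terminal. For a fast edge $e$ of a cluster $C$, Lemma~\ref{lem:flux} gives $\ell_n(C)F^C_n(e)\sim nF^G_n(e)$. With \eqref{eq:hitting}, we get
\begin{equation}\label{eq:fast}
\deg\big[\ell(C)F^C(e)\big]>0,\qquad\deg\tau^i<\deg\ell(C)\le1,
\end{equation}
where $\tau^i$ now denotes hitting times within the cluster.

\begin{lemma}[Correctors]\label{lem:corrector}
Equation \eqref{eq:poisson} has a solution with the stated properties. Any such solution satisfies $h_n=o(n^H)$ if $H>0$, and $h_n=O(1)$ if $H\le0$.
\end{lemma}

\begin{proof}
For a single vertex, take $h=0$. Otherwise, let $\mathcal R$ be the operator of \eqref{eq:resolvent} for $C$. By \eqref{eq:fast}, it raises degrees by at most some $d<1$. Set $r^0=f$ and
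\[r^{j+1}_n=P^C_n\big((\mathcal Rr^j)_{n+1}-(\mathcal Rr^j)_n\big),\]
so that $\deg r^j\le-j(1-d)$. By \eqref{eq:resolvent}, $h=\sum_{j<p}\mathcal Rr^j$ and $m=\sum_{j<p}\pi^C(r^j)$ satisfy $f+P^C_nh_{n+1}-h_n=m_n+r^p_n$. Take $p$ large, subtract from $h$ its value at the given vertex, and adjust $m$ accordingly.

For any solution, $h_{n+1}-h_n$ is bounded. So is $m_n(C)$, as we see by integrating \eqref{eq:poisson} against $\pi^C_n$. For a fast edge $e=(i,j)$, let $\Delta_n=h_{n+1}(j)-P^C_nh_{n+1}(i)$. Then \eqref{eq:poisson} gives $h_n(j)-h_n(i)=\Delta_n+O(1)$. On the other hand, by \eqref{eq:fast},
\[\Delta_n^2\le\frac{s_n^2(C)}{F^C_n(e)}=o\big(\ell_n(C)s_n^2(C)\big).\]
The bounds follow from the definition of $H$, since $C$ is connected and $h$ vanishes at one vertex.
\end{proof}

We next describe one sojourn in a cluster. We use the following special case of the convergence theorem for semimartingale characteristics \cite[Section~VIII.2]{JS03}. Consider a sequence of martingales, started at $0$, whose jumps tend uniformly to $0$. Consider also finitely many sequences of counting processes which never jump together. If the predictable brackets and the compensators converge in probability, at each time, to continuous deterministic functions, then these processes converge jointly in the Skorokhod topology. The limit consists of a continuous Gaussian martingale and of Poisson processes, all independent.

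\begin{lemma}[One sojourn]\label{lem:sojourn}
Let $H>0$, and let $C$ be a cluster with $\ell_n=\ell_n(C)\to\infty$. Start the $C$-chain at time $n$. Let $k(s)$ be the first $k\ge n$ with $\sum_{j=n}^{k-1}1/\ell_j\ge s$. For a critical edge $e$ starting in $C$, let $N^e_s$ count the proposals of $e$ before time $k(s)$. Then $\log(k(s)/n)\to w_Cs$ locally uniformly. Moreover, as processes in $s$,
\[n^{-H}\sum_{j=n}^{k(s)-1}\big(f(i_j)-m_j(C_0)\big)\ \Rightarrow\ \int_0^s\e^{Hw_Cu}\,(v_C\,du+\sigma_C\,dB_u),\]
and the $N^e$ converge jointly with it to independent Poisson processes of rates $\varphi(e)$, independent of $B$.
\end{lemma}

\begin{proof}
Write $P=P^C$ and $\pi=\pi^C$. All sums run over $n\le j<k(s)$. The first claim holds because $1/j=\pi^G_j(C)/\ell_j$. We show next that, for $i\in C$,
\begin{equation}\label{eq:average}
\sum_j\frac{\one_{\{i_j=i\}}}{\ell_j\,\pi_j(i)}\to s\quad\text{in probability}.
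\end{equation}
Let $g_j=\tau^i_j/\ell_j$. By \eqref{eq:fast}, there is $\delta=\delta_n\to0$ such that $0\le g_j\le\delta$ and $|g_{j+1}-g_j|\le\delta/j$ for $j\ge n$. By \eqref{eq:kac},
\[\Big|P_jg_{j+1}-g_j-\frac1{\ell_j}\Big(\frac{\one_{\{i\}}}{\pi_j(i)}-1\Big)\Big|\le\frac\delta j.\]
So the sum in \eqref{eq:average} equals $s+o(1)$ minus the martingale $\sum_j(g_{j+1}(i_{j+1})-P_jg_{j+1}(i_j))$. By telescoping, the variance of this martingale is at most
\[\delta^2+\sum_j\E\big[g_j(i_j)^2-(P_jg_{j+1}(i_j))^2\big]\le\delta^2+2\delta\sum_j\Big(\frac1{\ell_j}+\frac\delta j\Big)\to0.\]
This proves \eqref{eq:average}. By monotonicity, the convergence is locally uniform in $s$.

By \eqref{eq:poisson} and Lemma~\ref{lem:corrector}, the normalized sum in the statement equals
\[n^{-H}\sum_j\big(m_j(C)-m_j(C_0)\big)+n^{-H}\sum_j\big(h_{j+1}(i_{j+1})-P_jh_{j+1}(i_j)\big)+o(1).\]
The first term is $\sum_j(v_C+o(1))(j/n)^H/\ell_j$, which tends to $v_C\int_0^s\e^{Hw_Cu}du$. The second is a martingale whose jumps tend to $0$, uniformly for $s$ in compact sets. The quantities $j^{-2H}\ell_j\pi_j(i)\Gamma_{P_j}(h_{j+1})(i)$ have finite limits, whose sum over $i$ is $\sigma_C^2$. By \eqref{eq:average}, the bracket therefore tends to $\sigma_C^2\int_0^s\e^{2Hw_Cu}du$. Similarly $\ell_jF^C_j(e)\to\varphi(e)$ by Lemma~\ref{lem:flux}, so the compensator of $N^e$ tends to $\varphi(e)s$. The convergence theorem quoted above concludes.
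\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:freezing}]
By Lemma~\ref{lem:terminal}, it suffices to prove i) and ii) for the $G$-chain, started at any large fixed time from any vertex. Write $P=P^G$, $\pi=\pi^G$ and $H_+=\max(H,0)$. Let $\tilde S_n=\sum_{k<n}(f(i_k)-m_k(C_0))$, the sum beginning at the starting time.

\emph{A global decomposition.} Regard the correctors of the clusters as one function $h_n$ on $V$, and set $r_n=f-m_n(C_0)+P_nh_{n+1}-h_n$. Then
\begin{equation}\label{eq:global}
\tilde S_n=\sum_{k<n}r_k(i_k)+\sum_{k<n}\big(h_{k+1}(i_{k+1})-P_kh_{k+1}(i_k)\big)-h_n(i_n)+O(1).
\end{equation}
Let $\varepsilon_n(i)$ be the total probability of the critical edges starting at $i$, so that $\pi_n(\varepsilon_n)=O(1/n)$. On a cluster $C$,
\begin{align*}
|r_n|&\le|m_n(C)-m_n(C_0)|+2\|h_{n+1}\|_\infty\varepsilon_n+O(n^{-2}),\\
\Gamma_{P_n}(h_{n+1})&\le\Gamma_{P^C_n}(h_{n+1})+4\|h_{n+1}\|_\infty^2\varepsilon_n.
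\end{align*}
Lemmas~\ref{lem:flux} and \ref{lem:corrector} and the definition of $H$ now give
\begin{equation}\label{eq:degrees}
\deg\pi(|r|)\le H_+-1,\qquad\deg\pi_n\big(\Gamma_{P_n}(h_{n+1})\big)\le2H_+-1.
\end{equation}

\emph{The case $H\le0$.} Apply Lemma~\ref{lem:log}a) to $r$, and set $u_k=h_{k+1}+(\mathcal Rr)_k$. Then \eqref{eq:global} becomes
\[\tilde S_n=\sum_{k<n}\pi_k(r_k)+M_n+O(1),\]
where the martingale $M$ has the bounded increments $u_k(i_{k+1})-P_ku_k(i_k)$. We have $\deg\pi(\Gamma_P(u))\le-1$. If this degree is $-1$, Lemma~\ref{lem:log}a) shows that $\langle M\rangle_n/\log n$ converges in probability to a positive constant, and the martingale central limit theorem applies. If it is smaller, Lemma~\ref{lem:log}b) shows that $M$ is bounded in $L^2$, hence almost surely bounded. This proves ii).

\emph{The case $H>0$.} By \eqref{eq:global}, \eqref{eq:degrees} and Lemma~\ref{lem:log}b),
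\begin{equation}\label{eq:tight}
\E|\tilde S_n|\le cn^H.
\end{equation}
Let $C(i)$ be the cluster of $i$. Condition on $i_n=i$, and follow the curve
\[k\mapsto\big(\log(k/n),\ n^{-H}(\tilde S_k-\tilde S_n)\big),\qquad k\ge n.\]
Cut it into sojourns at the times when a critical edge is used. During a sojourn in $C$, the $G$-chain coincides with the $C$-chain. If $\ell_n(C)\to\infty$, Lemma~\ref{lem:sojourn} gives the joint limit of this piece of curve and of the exit edge.

Otherwise $\ell_n(C)$ has a finite positive limit, and $C$ is a single vertex by \eqref{eq:fast}. The sojourn then lasts a tight number of steps, so the piece of curve shrinks to a point. The limit law of the exit edge is proportional to $\varphi$. This agrees with a sojourn of $\J$ in $C$, because $w_C=v_C=\sigma_C=0$ for such a cluster.

By the strong Markov property, any fixed number of successive sojourns therefore converge jointly, as curves up to reparametrization, to those of
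\[s\mapsto\big(A_s,\ \e^{HA_s}\Z_s\big),\qquad\J_0=C(i).\]
Here a critical edge with both ends in one cluster is counted as a fictitious jump of $\J$. Fix $t>0$. Almost surely, $A$ crosses the level $t$ after finitely many sojourns. It does so strictly inside a sojourn with $w_C>0$, since the values of $A$ at the ends of such sojourns have no atoms. Consequently, if $n\to\infty$ and $N/n\to\e^t$, then given $i_n=i$,
\begin{equation}\label{eq:window}
\big(N^{-H}(\tilde S_N-\tilde S_n),\ C(i_N)\big)\ \Rightarrow\ \big(\Z_{\varsigma(t)},\J_{\varsigma(t)}\big).
\end{equation}

Take $n=\lfloor\e^{-t}N\rfloor$, let $N\to\infty$ and then $t\to\infty$. The second coordinate of \eqref{eq:window} and Proposition~\ref{prop:ergodic} show that $C(i_N)\Rightarrow w$. Hence \eqref{eq:window} also holds without conditioning, with $\J_0$ of law $w$. By \eqref{eq:tight}, the remaining term $N^{-H}\tilde S_n$ has $L^1$ norm at most $c\e^{-Ht}$. Letting $t\to\infty$ and using Proposition~\ref{prop:ergodic} again, we obtain $N^{-H}\tilde S_N\Rightarrow Z_\infty$.

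By the definition of $H$, the vectors $v$ and $\sigma$ are not both zero. The last two assertions of i) thus follow from Proposition~\ref{prop:gauss}.
\end{proof}

\end{document}
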